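\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\1}{\mathbf 1}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\IA}{\mathbb A}
\newcommand{\IK}{\mathbb K}
\newcommand{\IL}{\mathbb L}
\newcommand{\IU}{\mathbb U}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\Mconv}{\mathbb M^{\mathrm{conv}}}
\newcommand{\stab}{\stackrel{\mathrm{stably}}\Longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
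\numberwithin{equation}{section}

\begin{document}

\title[A phase transition for averaged stochastic gradient descent]{A curvature phase transition for averaged stochastic gradient descent near stable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit law of Ruppert-Polyak averaged stochastic gradient descent near a manifold of minimisers, for step-sizes of order $n^{-\gamma}$ in the whole range $\gamma\in(\frac12,1)$. Dereich and Kassing proved a central limit theorem for $\gamma>\frac34$. We show that a phase transition occurs at $\frac34$. Below this value the distance of the average to the manifold is of order $n^{1-2\gamma}$, and the limit is a quadratic Brownian functional governed by the second fundamental form. At $\frac34$ this functional is added to the Gaussian limit. No burn-in is required, and for H\"older regular problems we find the exact range of $\gamma$ in which the central limit theorem holds. Other weights cannot restore the classical rate: the best order that a linear combination of the iterates can guarantee is $n^{-\min(1/2,\,2\gamma/3)}$, and a suitable averaging window attains it.
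\end{abstract}

\maketitle

\section{Introduction}

Stochastic gradient descent (SGD) approximates a minimiser of a function $-F:\R^d\to\R$ from noisy evaluations of the gradient $f=DF$.

The method goes back to Robbins and Monro \cite{RM51}. Ruppert \cite{Rup88} and Polyak \cite{Pol90} discovered that the delicate tuning of step-sizes of order $1/n$ can be avoided by taking larger steps and averaging the iterates. Suppose that the minimiser is isolated and non-degenerate and that the linearisation of $f$ has a remainder of order $1+\alpha$. Then, by the theorem of Polyak and Juditsky \cite{PJ92}, the average is asymptotically normal at rate $n^{-1/2}$ for step-sizes of order $n^{-\gamma}$ with $\frac1{1+\alpha}<\gamma<1$. For smooth problems this is the range $(\frac12,1)$. Recent work on averaging includes lower bounds on the accuracy of this normal approximation \cite{BNS26} and a version for the Adam optimiser \cite{DJ26}.

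In over-parametrised models the minimisers typically form a manifold. Convergence rates in this situation are due to Fehrman, Gess and Jentzen \cite{FGJ20} and, for noise that vanishes at the minimisers, to Kassing and Kruse \cite{KK26}. The motion along the manifold in the limit of small constant steps is described by Li, Wang and Arora \cite{LWA22}, building on Katzenberger \cite{Kat91}. The work closest to ours is that of Dereich and Kassing \cite{DK23}. They prove a central limit theorem for the normal component of the average, provided that $\gamma>\frac34$, that the manifold has a sufficiently regular tubular chart, and that polynomially many initial iterates are discarded. To our knowledge it has remained open what happens for $\gamma\le\frac34$.

We use the framework of \cite{DK23}. Let $F$ be differentiable and let $M\subset\R^d$ be a $C^1$-submanifold on which $f$ vanishes. On a filtered probability space $(\Omega,\cF,(\cF_n)_{n\in\N_0},\P)$ consider an adapted process with
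\begin{equation}\label{eq:RM}
X_n=X_{n-1}+\gamma_n\bigl(f(X_{n-1})+D_n\bigr),\qquad n\in\N,
\end{equation}
and its average
\begin{equation}\label{eq:PR}
\bar X_n=\frac1{\bar b_n}\sum_{k=n_0(n)+1}^n b_kX_k,\qquad \bar b_n=\sum_{k=n_0(n)+1}^n b_k.
\end{equation}
The ingredients are
\begin{enumerate}
\item[(I)] an adapted \emph{perturbation} $(D_n)$,
\item[(II)] positive \emph{step-sizes} $(\gamma_n)$ and \emph{weights} $(b_n)$,
\item[(III)] a \emph{burn-in} $n_0(n)\in\{0,\dots,n-1\}$, which leaves a \emph{window} of length $m_n=n-n_0(n)$.
\end{enumerate}
We write $\Mconv$ for the event that $(X_n)$ has a limit $X_\infty\in M$, and $x^*$ for a point of $M$ closest to $x$. Three questions are answered in this article.
\begin{itemize}
\item Does the central limit theorem extend to the classical range of $\gamma$?
\item If not, what is the limit law?
\item Can another choice of weights or burn-in restore the rate $n^{-1/2}$?
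\end{itemize}

To describe the answers, take $F\in C^3$, $\gamma_n=n^{-\gamma}$ and the plain Ces\`aro average. We prove that, stably on $\Mconv$,
\begin{align*}
\sqrt n\,(\bar X_n-\bar X_n^*)&\Longrightarrow G &&\text{if }\tfrac34<\gamma<1,\\
\sqrt n\,(\bar X_n-\bar X_n^*)&\Longrightarrow G+Q &&\text{if }\gamma=\tfrac34,\\
n^{2\gamma-1}(\bar X_n-\bar X_n^*)&\Longrightarrow Q &&\text{if }\tfrac12<\gamma<\tfrac34 .
\end{align*}
Here $G$ is the Gaussian limit of \cite{DK23}, and $Q$ is a quadratic functional of the Brownian motion that drives $G$. The functional $Q$ is non-degenerate as soon as the noise excites a direction in which $M$ is curved. In that case, for $\gamma<\frac23$, the average is asymptotically \emph{farther} from $M$ than the last iterate.

The mechanism is simple. Averaging over $m$ steps reduces the normal fluctuations to order $m^{-1/2}$. During these steps the iterates diffuse along $M$ over a distance $\gamma_n\sqrt m$. The barycentre of points spread over a curved manifold lies off the manifold, here by an amount of order $m\gamma_n^2$. This effect is familiar from extrinsic means in statistics \cite{BP03}, and the tangential oscillations are already named in \cite{DK23} as the reason for the restriction on $\gamma$. The two orders balance at $m=\gamma_n^{-4/3}$, which gives the rate $\gamma_n^{2/3}$. For $\gamma\le\frac34$ we show, on a circle, that no linear combination of the iterates does better, even with coefficients of both signs.

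The main difficulty is to show that nothing else contributes. In \cite{DK23} the dynamics are linearised at a single point for the whole window, which creates an error that is too large for small $\gamma$. We move the base point every $1/\gamma_n$ steps and choose coordinates in which the errors caused by these moves are of higher order. Working on such blocks is standard in the ODE method \cite{KY03}, and the use of summation by parts and martingale limit theorems is classical \cite{Sac58,PJ92}. The localisation on $\Mconv$, the $L^2$-bound for the distance to $M$ and the use of stable convergence on events follow \cite{DK23}.

The results are stated in Section~\ref{s:results}. Section~\ref{s:geo} contains the geometry and Section~\ref{s:L2} the moment bounds. In Section~\ref{s:lin} we prove a limit theorem for the leading martingales, and in Section~\ref{s:tech} we compare them with the iterates. Section~\ref{s:proofs} completes the proofs. The facts on stable convergence that we need are collected in Section~\ref{s:app}.

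We write $Y_n=\cO_P(a_n)$ on an event $A$ if $(\1_AY_n/a_n)$ is tight, and $Y_n=o_P(a_n)$ on $A$ if this sequence tends to zero in probability. The letters $c,C$ denote positive constants that do not depend on the time indices and may change from line to line. Numbered statements of \cite{DK23} refer to the first arXiv version.

\section{The limit theorems}\label{s:results}

For $p\in M$ let $P_p$ and $\Pi_p$ be the orthogonal projections onto the tangent space $T_pM$ and the normal space $N_pM$. We fix a measurable map $x\mapsto x^*$ that selects a closest point in $\overline M$, and put $\theta(x)=x-x^*$. Uniqueness of closest points is not needed.

\begin{defi}\label{def:reg}
We call $(F,M)$ an \emph{approximation problem} if, for every $p\in M$, one has $f(p)=0$ and the derivative $H_p=Df(p)$ exists, is symmetric and is negative definite on $N_pM$. It has \emph{regularity $(\alpha,\beta)$}, where $0<\alpha\le\beta\le1$, if each point of $M$ has a neighbourhood $U$ such that, for some $C$ and all $x\in U$ and $p,q\in M\cap U$,
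\begin{gather}
|f(x)-H_p(x-p)|\le C|x-p|^{1+\alpha},\qquad \|H_p-H_q\|\le C|p-q|^\alpha,\label{eq:regf}\\
|\Pi_p(q-p)|\le C|q-p|^{1+\beta}.\label{eq:regM}
\end{gather}
\end{defi}

Since $f$ vanishes on $M$, the kernel of $H_p$ is $T_pM$. We write $H_p^+=(H_p|_{N_pM})^{-1}\Pi_p$. If $M$ is $C^2$, then $\sff_p$ denotes its second fundamental form: the symmetric bilinear map with $\sff_p(\dot c(0),\dot c(0))=\Pi_p\ddot c(0)$ for $C^2$-curves $c$ in $M$ starting at $p$. We extend it to $\R^d\times\R^d$ by applying $P_p$ to both arguments.

\begin{rem}\label{rem:reg}
\begin{enumerate}
\item Condition \eqref{eq:regf} alone implies \eqref{eq:regM} with $\beta=\alpha$. Indeed, $\Pi_p(q-p)=H_p^+(H_p(q-p)-f(q))$, and $H_p^+$ is locally bounded because $H_p$ is continuous and of constant rank.
\item If $M$ is $C^2$, one can take $\beta=1$. If $F\in C^3$, then $\alpha=1$, and $M$ is $C^2$ by the implicit function theorem applied to $\Pi_pf$.
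\item The assumptions of \cite[Theorem~2.6]{DK23} include \eqref{eq:regf} with $\alpha=\alpha_f$, and they force $M$ to be $C^2$. Indeed, a ``nice representation'' is a $C^1$-map that provides a $C^1$ orthonormal frame of the normal spaces, and a submanifold whose tangent spaces vary in a $C^1$ manner is $C^2$.
\end{enumerate}
\end{rem}

We work under the following assumptions.
\begin{enumerate}
\item[(A.1)] \emph{Regularity.} $(F,M)$ is an approximation problem of regularity $(\alpha,\beta)$.
\item[(A.2)] \emph{Step-sizes and weights.} $\gamma_n=C_\gamma n^{-\gamma}$ and $b_n=n^\rho$ with $C_\gamma>0$,
$$\frac1{1+\alpha}<\gamma<1\qquad\text{and}\qquad\rho>-\frac12.$$
\item[(A.3)] \emph{Window.} $m_n\gamma_n\to\infty$ and $m_n/n\to\lambda\in[0,1]$.
\item[(A.4)] \emph{Perturbation.} Each point of $M$ has an open neighbourhood $U$ for which the variables $\1_U(X_{n-1})D_n$ are martingale differences with uniformly integrable squares. On $\Mconv$, $\cov(D_n|\cF_{n-1})$ converges almost surely to a random matrix $\Gamma$.
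\end{enumerate}
Assumption (A.4) is that of \cite{DK23}, and (A.3) allows $n_0\equiv0$.

Next we define the limits. On $\Mconv$ write $H,H^+,P,\Pi,\sff$ for the above objects at $p=X_\infty$. Let $B=\Gamma^{1/2}B^0$, where $B^0$ is a standard Brownian motion independent of $\cF$ on an extension of the probability space. For $t\in(0,1]$ put
$$\tau(t)=1-\lambda+\lambda t,\qquad \varphi(t)=\frac{\tau(t)^\rho}{\int_0^1\tau(s)^\rho\,\dd s},\qquad Z(t)=P\int_t^1\tau(s)^{-\gamma}\,\dd B_s,$$
and, with $\bar Z=\int_0^1\varphi(t)Z(t)\,\dd t$,
$$G=-H^+\int_0^1\varphi(t)\,\dd B_t,\qquad Q=\frac12\int_0^1\varphi(t)\,\sff\bigl(Z(t)-\bar Z,Z(t)-\bar Z\bigr)\,\dd t.$$
The variable $Q$ is used only when $M$ is $C^2$ and
\begin{equation}\label{eq:int}
\lambda<1\qquad\text{or}\qquad\rho+2-2\gamma>0.
\end{equation}
This condition makes $\int\varphi|Z|^2$ finite. It holds whenever $\gamma\le\frac34$, and hence in cases (2) and (3) below.

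\begin{theorem}\label{thm:main}
Assume (A.1)--(A.4). Then the following statements hold on $\Mconv$.
\begin{enumerate}
\item \emph{Gaussian regime.} If $m_n^{2+\beta}\gamma_n^{2+2\beta}\to0$, then
$$\sqrt{m_n}\,(\bar X_n-\bar X_n^*)\stab G.$$
\item \emph{Critical regime.} If $M$ is $C^2$ and $m_n^{3/2}\gamma_n^2\to\kappa\in(0,\infty)$, then
$$\sqrt{m_n}\,(\bar X_n-\bar X_n^*)\stab G+\kappa Q.$$
\item \emph{Curvature regime.} If $M$ is $C^2$ and $m_n^{3/2}\gamma_n^2\to\infty$, then
$$(m_n\gamma_n^2)^{-1}(\bar X_n-\bar X_n^*)\stab Q.$$
\item \emph{Objective values.} Write any of these statements as $s_n^{-1}(\bar X_n-\bar X_n^*)\stab Y$. Then
$$2s_n^{-2}\bigl(F(X_\infty)-F(\bar X_n)\bigr)\stab-\langle Y,HY\rangle.$$
\end{enumerate}
\end{theorem}

For $\beta=1$ the condition in (1) reads $m_n^{3/2}\gamma_n^2\to0$. The proof works along subsequences, so for $C^2$-manifolds the theorem describes every window with $m_n\gamma_n\to\infty$. For long windows it takes the following form, where
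$$\gamma^*(\alpha,\beta)=\frac1{1+\alpha}\vee\frac{2+\beta}{2+2\beta}.$$

\begin{cor}\label{cor:long}
Assume (A.1), (A.2), (A.4) and $n_0(n)=o(n)$. If $\gamma>\gamma^*(\alpha,\beta)$, then, on $\Mconv$,
\begin{equation}\label{eq:CLT}
\sqrt n\,(\bar X_n-\bar X_n^*)\stab\frac{\rho+1}{\sqrt{2\rho+1}}\,H^+\cN(0,\Gamma).
\end{equation}
If $M$ is $C^2$ and $\gamma=\frac34$, the limit is $G+C_\gamma^2Q$ instead. If $M$ is $C^2$ and $\gamma<\frac34$, then $n^{2\gamma-1}(\bar X_n-\bar X_n^*)\stab C_\gamma^2Q$ on $\Mconv$.
\end{cor}

By Remark~\ref{rem:reg}(3), this contains \cite[Theorem~2.6]{DK23} and improves it also in the Gaussian regime. The lower bounds on the burn-in and all conditions on the exponents of the chart disappear. The step-size condition becomes $\gamma>\frac34\vee\frac1{1+\alpha_f}$, whereas \cite{DK23} needs at least $\gamma>\frac34\vee\frac{1+\alpha_f}{1+2\alpha_f}$. The weights need only satisfy $\rho>-\frac12$, which is the range in which the limit in \eqref{eq:CLT} is defined.

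The new limits are non-degenerate on the event
$$\IK=\Mconv\cap\{\sff(v,v)\ne0\text{ for some }v\in\mathrm{range}\,\Gamma\}.$$

\begin{prop}\label{prop:nondeg}
Let $M$ be $C^2$, assume \eqref{eq:int} and let $\kappa>0$. On $\IK$, the conditional laws of $Q$ and $G+\kappa Q$ given $\cF$ have no atoms and are not Gaussian.
\end{prop}

\begin{rem}\label{rem:cons}
Let $M$ be $C^2$ and assume (A.1), (A.2) and (A.4).
\begin{enumerate}
\item For the unit sphere, $Q=-\frac12X_\infty\int_0^1\varphi|Z-\bar Z|^2\,\dd t$, and $\IK$ is the part of $\Mconv$ on which $P\Gamma P\neq0$.
\item By Lemma~\ref{le:L2}, $d(X_n,M)=\cO_P(n^{-\gamma/2})$ on $\Mconv$. So for $\gamma<\frac23$ and $n_0(n)=o(n)$, the ratio $d(X_n,M)/d(\bar X_n,M)$ tends to zero in probability on $\IK$.
\item The window $m_n=\lfloor n^{1\wedge(4\gamma/3)}\rfloor$ gives $d(\bar X_n,M)=\cO_P(n^{-\min(1/2,\,2\gamma/3)})$ on $\Mconv$.
\end{enumerate}
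\end{rem}

The last rate cannot be improved by any linear method.

\begin{theorem}\label{thm:lower}
Let $\gamma_n=C_\gamma n^{-\gamma}$ with $C_\gamma>0$ and $\gamma\in(\frac12,1)$. There are an approximation problem with $F\in C^\infty(\R^3)$ and $M$ a circle, a system \eqref{eq:RM} with bounded perturbations satisfying (A.4) and $\P(\Mconv)=1$, and a constant $c>0$ such that, for all $n\in\N$ and all $w_1,\dots,w_n\in\R$,
$$\P\Bigl(d\Bigl(\sum_{k=1}^nw_kX_k,M\Bigr)\ge c\,n^{-\min(1/2,\,2\gamma/3)}\Bigr)\ge c.$$
\end{theorem}

The range of $\gamma$ in \eqref{eq:CLT} is optimal for every degree of regularity.

\begin{theorem}\label{thm:sharp}
Let $0<\alpha\le\beta\le1$ and $\gamma_n=C_\gamma n^{-\gamma}$ with $C_\gamma>0$ and $\frac12<\gamma\le\gamma^*(\alpha,\beta)$. There are an approximation problem of regularity $(\alpha,\beta)$ and a system \eqref{eq:RM} with bounded perturbations satisfying (A.4) and $\P(\Mconv)=1$ such that \eqref{eq:CLT} fails for $\rho=0$ and every burn-in $n_0(n)=o(n)$.
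\end{theorem}

\begin{rem}
We do not treat the non-polynomial parameter sequences and rescaled noise allowed in \cite[Theorem~2.8]{DK23}. Outside $\IK$ one has $Q=0$, so that Theorem~\ref{thm:main}(3) gives only an upper bound there. Theorem~\ref{thm:lower} concerns deterministic coefficients and makes no claim about nonlinear functions of the trajectory.
\end{rem}

\section{Geometric preliminaries}\label{s:geo}

In this section we assume (A.1). We first collect the local estimates that replace a tubular chart.

\begin{lemma}\label{le:geo}
Let $x_0\in M$. For all sufficiently small $r>0$ the following holds for the open ball $V=B_r(x_0)$ and $K=M\cap\overline{B_{2r}(x_0)}$. The set $K$ is compact, $F$ is constant on $K$, and $\Pi_p$ and $H_p^+$ are $\alpha$-H\"older continuous in $p\in K$. Moreover, there are $C,L>0$ such that, for all $x\in V$ and $p\in K$,
\begin{enumerate}
\item[(i)] $x^*\in K$, $\theta(x)\in N_{x^*}M$ and $|f(x)|\le C|\theta(x)|$,
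\item[(ii)] $|\theta(x)+sf(x)|\le(1-Ls)|\theta(x)|$ for $0\le s\le1/C$,
\item[(iii)] $|\Pi_p(x-p)-\theta(x)|+|H_p^+(x-p)-H_{x^*}^+\theta(x)|\le C|x-p|^{1+\alpha}$,
\item[(iv)] $|H_p^+f(x)-\theta(x)|+|P_pf(x)|\le C|x-p|^{1+\alpha}$,
\item[(v)] $|F(x)-F(x^*)-\frac12\langle\theta(x),H_{x^*}\theta(x)\rangle|\le C|\theta(x)|^{2+\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Submanifolds are locally closed and locally connected by $C^1$-paths. Hence, for small $r$, the set $K=\overline M\cap\overline{B_{2r}(x_0)}$ is compact, $F$ is constant on $K$, and \eqref{eq:regf} and \eqref{eq:regM} hold on $\overline{B_{2r}(x_0)}$. The matrices $H_p$ are continuous in $p$ and have constant rank, so their non-zero eigenvalues lie in an interval $[-C,-2L]$. Thus $\Pi_p$ and $H_p^+$ are obtained by applying fixed Lipschitz functions $\R\to\R$ to the symmetric matrix $H_p$. Such operations are Lipschitz in the Frobenius norm, which gives the H\"older continuity. The constants remain valid when $r$ is decreased.

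(i) We have $|x-x^*|\le|x-x_0|<r$, so $x^*\in K$. The first order condition for a closest point gives $\theta(x)\in N_{x^*}M$, and \eqref{eq:regf} gives the bound on $f$.

(ii) By \eqref{eq:regf} with $p=x^*$, the left side is at most $(1-2Ls+Csr^\alpha)|\theta(x)|$. Take $r$ with $Cr^\alpha\le L$.

(iii) Let $A_p$ stand for $\Pi_p$ or $H_p^+$. Then
$$A_p(x-p)-A_{x^*}\theta(x)=A_p\Pi_p(x^*-p)+(A_p-A_{x^*})\theta(x).$$
Now use \eqref{eq:regM}, the H\"older continuity, $|\theta(x)|\le|x-p|$ and $|x^*-p|\le2|x-p|$.

(iv) This follows from \eqref{eq:regf}, (iii), $H_p^+H_p=\Pi_p$ and $P_pH_p=0$.

(v) Apply the mean value theorem to $t\mapsto F(x^*+t\theta(x))-\frac{t^2}2\langle\theta(x),H_{x^*}\theta(x)\rangle$ and use \eqref{eq:regf}.
\end{proof}

The next lemma separates the two sources of error in a barycentre.

\begin{lemma}\label{le:gap}
Let $p\in M\cap V$. For each $n$ take finitely many points $x_k\in V$ and weights $w_k\ge0$ with sum one, such that $\max_k|x_k-p|\to0$ as $n\to\infty$. Put
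$$\bar x=\sum w_kx_k,\quad\bar\theta=\sum w_k\theta(x_k),\quad\mu=\sum w_kx_k^*,\quad J=\sum w_k|x_k^*-\mu|^{1+\beta}.$$
Then $\theta(\bar x)=\Pi_p\bar\theta+o(|\bar\theta|)+\cO(J)$. If $M$ is $C^2$ and $\beta=1$, then
$$\theta(\bar x)=\Pi_p\bar\theta+\frac12\sum w_k\sff_p(x_k^*-\mu,x_k^*-\mu)+o(|\bar\theta|+J).$$
\end{lemma}

\begin{proof}
Let $q=\bar x^*$. The points $q$, $\mu$ and $x_k^*$ tend to $p$, uniformly in $k$. Since $\theta(\bar x)$ is normal at $q$,
\begin{equation}\label{eq:split}
\theta(\bar x)=\Pi_q\bar\theta+\sum w_k\Pi_q(x_k^*-q).
\end{equation}
By \eqref{eq:regM}, the last sum is $\cO(J+|\mu-q|^{1+\beta})$. As $\mu-q=\theta(\bar x)-\bar\theta$ tends to zero, we get first $|\mu-q|=\cO(|\bar\theta|+J)$ and then $|\mu-q|^{1+\beta}=o(|\bar\theta|+J)$. Together with $\Pi_q\to\Pi_p$ this proves the first claim.

If $M$ is $C^2$, Taylor's formula in a $C^2$-parametrisation gives
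$$\Pi_q(y-q)=\tfrac12\sff_p(y-q,y-q)+o(|y-q|^2)\qquad\text{as }y,q\to p\text{ in }M.$$
Insert this into \eqref{eq:split} and use that
$$\sum w_k\sff_p(x_k^*-q,x_k^*-q)=\sum w_k\sff_p(x_k^*-\mu,x_k^*-\mu)+\sff_p(\mu-q,\mu-q).\qedhere$$
\end{proof}

\section{$L^2$-error bounds}\label{s:L2}

From now on until the end of Section~\ref{s:mainproof} we assume (A.1)--(A.4). Fix a ball $V$ as in Lemma~\ref{le:geo} that is contained in one of the sets $U$ of (A.4). Fix $N$ so large that, for $k\ge N$, we have $\gamma_k\le1$, $\lceil1/\gamma_k\rceil\le k$, and Lemma~\ref{le:geo}(ii) applies with $s=\gamma_k$. Set
$$\IU_k=\{X_N,\dots,X_k\in V\},\qquad\IA=\Mconv\cap\{X_\infty\in V\}\cap\bigcap_{k\ge N}\IU_k.$$
Countably many such balls cover $M$, so countably many events $\IA$ cover $\Mconv$. By Lemma~\ref{le:stable}(i) it is enough to work on $\IA$. The variables $\tilde D_k=\1_{\IU_{k-1}}D_k$, $k>N$, are martingale differences with uniformly integrable squares.

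Define blocks by $\ell_0=N$ and $\ell_{j+1}=\ell_j+\lceil1/\gamma_{\ell_j}\rceil$, and let $\IL=\{\ell_0,\ell_1,\dots\}$. Then
\begin{equation}\label{eq:blocks}
\ell_{j+1}\le2\ell_j\qquad\text{and}\qquad\frac12\le\sum_{\ell_j<k\le\ell_{j+1}}\gamma_k\le2.
\end{equation}
The \emph{base point} at time $k\in[\ell_j,\ell_{j+1})$ is $p_k=X_{\ell_j}^*$. It is $\cF_k$-measurable, lies in $K$ on $\IU_k$, and converges to $X_\infty$ on $\IA$. We write
$$\theta_k=\theta(X_k),\qquad\Delta_k=|X_k-p_{k-1}|+|X_{k-1}-p_{k-1}|.$$
Note that $|\theta_k|\le|X_k-p_k|\le\Delta_k$.

We use the following elementary fact. If $L,q>0$ and a sequence of non-negative reals satisfies $s_k\le(1-L\gamma_k)s_{k-1}+C\gamma_k^{1+q}$ for large $k$, then
\begin{equation}\label{eq:chung}
s_k=\cO(\gamma_k^q).
\end{equation}
This follows by induction, because $(\gamma_{k-1}/\gamma_k)^q=1+o(\gamma_k)$.

\begin{lemma}\label{le:L2}
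For $k>N$ one has $\E[\1_{\IU_k}|\theta_k|^2]\le\E[\1_{\IU_k}\Delta_k^2]\le C\gamma_k$.
\end{lemma}

\begin{proof}
We first bound $\theta_k$, as in \cite[Theorem~4.1]{DK23}. We have
$$|\theta_k|\le|X_k-X_{k-1}^*|=|\theta_{k-1}+\gamma_kf(X_{k-1})+\gamma_kD_k|.$$
By Lemma~\ref{le:geo}(ii) and the martingale property, $s_k=\E[\1_{\IU_k}|\theta_k|^2]$ satisfies $s_k\le(1-L\gamma_k)s_{k-1}+C\gamma_k^2$. Hence $s_k\le C\gamma_k$ for $k\ge N$.

For $\ell_j\le k\le\ell_{j+1}$ we have, on $\IU_k$,
$$X_k-X_{\ell_j}^*=\theta_{\ell_j}+\sum_{i=\ell_j+1}^k\gamma_if(X_{i-1})+\sum_{i=\ell_j+1}^k\gamma_i\tilde D_i.$$
By Lemma~\ref{le:geo}(i), orthogonality of martingale differences and \eqref{eq:blocks}, each of the three terms has $L^2$-norm at most $C\sqrt{\gamma_k}$ on $\IU_k$. This gives the bound on $\Delta_k$.
\end{proof}

\section{The limit theorem for the leading martingales}\label{s:lin}

In this section and the next we assume in addition that $n_0(n)\to\infty$, and we consider only $n$ with $n_0(n)>N$. This assumption is removed in Section~\ref{s:mainproof}. We abbreviate $n_0=n_0(n)$ and $m=m_n$. Sums and maxima over $k$ without limits run over $n_0<k\le n$. For these $k$ put
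$$w_k=b_k/\bar b_n,\qquad h_k=\gamma_k\sqrt{k\wedge m},$$
so that $h_n^2=m\gamma_n^2$. For $t\in(0,1]$ put
$$k_n(t)=n_0+\lceil mt\rceil,\qquad\tau_n(t)=k_n(t)/n,\qquad\varphi_n(t)=m\,w_{k_n(t)}.$$

\begin{lemma}\label{le:weights}
\begin{enumerate}
\item[(i)] $\tau_n\to\tau$ and $\varphi_n\to\varphi$ pointwise, and $\varphi_n(t)\le Ct^{\rho\wedge0}$.
\item[(ii)] $\max_k\gamma_k/h_k^2\to0$ and $\max_kw_k\gamma_k^{-1/2}=o(m^{-1/2})$.
\item[(iii)] If $c_k=o(k^{-1/2})$, then $\sum w_kc_k=o(m^{-1/2})$.
\item[(iv)] $h_k$ is non-increasing in $k$, and $\sum_{i=k+1}^n\gamma_i^2\le Ch_k^2$.
\item[(v)] Under \eqref{eq:int}, the functions $\varphi_n(t)h_{k_n(t)}^2/h_n^2$ have an integrable majorant on $(0,1)$. In particular, $\sum w_kh_k^2=\cO(h_n^2)$.
\item[(vi)] If $m^{2+\beta}\gamma_n^{2+2\beta}\to0$, then $\sum w_kh_k^{1+\beta}=o(m^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $t\le\tau_n(t)\le1$ and $\varphi_n=\tau_n^\rho/\int_0^1\tau_n^\rho$. Dominated convergence gives (i), and also $w_k\le Cm^{-1}(k/n)^\rho$. Distinguishing whether $m\ge n/2$ or not, one sees that $k/n\ge(k\wedge m)/(2m)$. Since $\rho>-\frac12$, it follows that
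\begin{equation}\label{eq:wh}
w_k\le Cm^{-1/2}(k\wedge m)^{-1/2}\qquad\text{and}\qquad h_k\le\sqrt2\,(k/n)^{1/2-\gamma}h_n.
\end{equation}
Now (ii) holds because $\min_k\gamma_k(k\wedge m)\to\infty$, by (A.3) and $n_0\to\infty$. For (iii) note that $\sum w_kk^{-1/2}\le Cn^{-1/2}\int_0^1\tau_n^{\rho-1/2}\le Cn^{-1/2}$, and use $n_0\to\infty$ again. Statement (iv) follows from $\gamma>\frac12$.

If $\lambda<1$, then $\tau_n$ is bounded away from zero, and (v) and (vi) follow from \eqref{eq:wh}. Let $\lambda=1$. Then a majorant in (v) is $Ct^{(\rho+1-2\gamma)\wedge0}$. The hypothesis of (vi) now says that $(\gamma-\frac12)(1+\beta)>\frac12$. Hence $h_k^{1+\beta}\le(\gamma_k\sqrt k)^{1+\beta}=o(k^{-1/2})$, and (iii) applies.
\end{proof}

The normal and the tangential motion will be approximated by
$$G_n=-\sqrt m\sum w_kH^+_{p_{k-1}}\tilde D_k\qquad\text{and}\qquad S_k=\sum_{i=k+1}^n\gamma_iP_{p_{i-1}}\tilde D_i,$$
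where the matrices are set to zero whenever the corresponding event $\IU_{k-1}$ or $\IU_{i-1}$ fails. By Lemma~\ref{le:weights}(iv),
\begin{equation}\label{eq:S}
\E|S_k|^2\le Ch_k^2.
\end{equation}
Let $Z_n(t)=S_{k_n(t)}/h_n$.

\begin{theorem}\label{thm:lin}
On $\IA$ one has $G_n\stab G$. If \eqref{eq:int} holds, then, on $\IA$,
$$(G_n,\sqrt{\varphi_n}Z_n)\stab(G,\sqrt\varphi Z)\qquad\text{in }\R^d\times L^2((0,1);\R^d).$$
\end{theorem}

\begin{proof}
1) \emph{Finite-dimensional distributions.} Fix $0<t_1<\dots<t_l\le1$. We can write
$$(G_n,Z_n(t_1),\dots,Z_n(t_l))=m^{-1/2}\sum A_k\tilde D_k,$$
where the $\cF_{k-1}$-measurable matrix $A_k$ consists of the blocks $-mw_kH^+_{p_{k-1}}$ and $\1_{\{k>k_n(t_j)\}}(k/n)^{-\gamma}P_{p_{k-1}}$, $j\le l$. We have $\|A_k\|\le a_k:=C(1+mw_k)$. By Lemma~\ref{le:weights}(i) and (ii), $m^{-1}\sum a_k^2$ is bounded and $\max_ka_k/\sqrt m\to0$. The expectation of the Lindeberg sum in Theorem~\ref{thm:MCLT} is therefore at most
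$$C\sup_{i>N}\E\Bigl[|\tilde D_i|^2\,\1\bigl\{|\tilde D_i|>\eps\sqrt m/\max\nolimits_ka_k\bigr\}\Bigr],$$
which tends to zero by uniform integrability.

The sum of the conditional covariances equals
$$\int_0^1A_{k_n(t)}\,\cov\bigl(\tilde D_{k_n(t)}\big|\cF_{k_n(t)-1}\bigr)\,A_{k_n(t)}^\dagger\,\dd t.$$
On $\IA$, for almost every $t$, the matrix $A_{k_n(t)}$ converges to the matrix $A(t)$ with blocks $-\varphi(t)H^+$ and $\1_{\{t>t_j\}}\tau(t)^{-\gamma}P$. The integrand is bounded by a finite random multiple of $t^{2(\rho\wedge0)}$. So the integral converges almost surely on $\IA$ to $\int_0^1A\Gamma A^\dagger\,\dd t$. This is the conditional covariance of $\int_0^1A\,\dd B=(G,Z(t_1),\dots,Z(t_l))$, and Theorem~\ref{thm:MCLT} gives stable convergence to this vector.

2) \emph{Approximation by step functions.} Let $Z_n^l(t)=Z_n(\lceil lt\rceil/l)$ and $Z^l(t)=Z(\lceil lt\rceil/l)$. Since $\sqrt{\varphi_n}\to\sqrt\varphi$ in $L^2$, step 1 gives $(G_n,\sqrt{\varphi_n}Z_n^l)\stab(G,\sqrt\varphi Z^l)$ on $\IA$ for each $l$. Moreover, $\E|Z_n(t)-Z_n^l(t)|^2\le Ch_{k_n(t)}^2/h_n^2$ and
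$$\limsup_{n\to\infty}\E|Z_n(t)-Z_n^l(t)|^2\le C\int_t^{\lceil lt\rceil/l}\tau(s)^{-2\gamma}\,\dd s.$$
By Lemma~\ref{le:weights}(v) and dominated convergence,
$$\lim_{l\to\infty}\limsup_{n\to\infty}\E\int_0^1\varphi_n|Z_n-Z_n^l|^2\,\dd t=0.$$
The same computation, conditionally on $\cF$, shows that $\sqrt\varphi Z^l\to\sqrt\varphi Z$ in $L^2(0,1)$ in probability. Lemma~\ref{le:stable}(iii) completes the proof.
\end{proof}

\section{Technical preliminaries}\label{s:tech}

We now compare the iterates with $G_n$ and $S_k$. On $\IU_k$ introduce the coordinates
$$\psi_k=H_{p_k}^+(X_k-p_k),\qquad z_k=X_k-\Pi_{p_k}(X_k-p_k).$$
They satisfy $|\psi_k|\le C\Delta_k$ and $|z_k-X_k^*|\le2\Delta_k$. Their advantage is that a change of base point affects them only to order $1+\alpha$. Put
$$\chi_k=\gamma_k+\1_\IL(k),\qquad\eps_k=\gamma_k^{(1+\alpha)/2}.$$
By (A.2), $\eps_k=Ck^{-a}$ for some $a>\frac12$.

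\begin{lemma}\label{le:step}
For $k>N$ one has, on $\IU_k$,
\begin{align}
\psi_k-\psi_{k-1}&=\gamma_k\bigl(\theta_{k-1}+H^+_{p_{k-1}}\tilde D_k\bigr)+r_k,\label{eq:psi}\\
z_k-z_{k-1}&=\gamma_kP_{p_{k-1}}\tilde D_k+r_k',\label{eq:z}
\end{align}
with $\E[\1_{\IU_k}(|r_k|+|r_k'|)]\le C\chi_k\eps_k$.
\end{lemma}

\begin{proof}
Let $p=p_{k-1}$. By \eqref{eq:RM} and Lemma~\ref{le:geo}(iv),
\begin{align*}
H_p^+(X_k-p)-\psi_{k-1}&=\gamma_k\bigl(\theta_{k-1}+H_p^+D_k+\cO(\Delta_k^{1+\alpha})\bigr),\\
X_k-\Pi_p(X_k-p)-z_{k-1}&=\gamma_k\bigl(P_pD_k+\cO(\Delta_k^{1+\alpha})\bigr),
\end{align*}
with deterministic constants. If $k\notin\IL$, then $p_k=p$ and the left sides are the increments of $\psi$ and $z$. If $k\in\IL$, then $\psi_k=H^+_{X_k^*}\theta_k$ and $z_k=X_k-\theta_k$. By Lemma~\ref{le:geo}(iii), the left sides then differ from the increments by $\cO(\Delta_k^{1+\alpha})$. Thus $|r_k|+|r_k'|\le C\chi_k\Delta_k^{1+\alpha}$, and Lemma~\ref{le:L2} and Jensen's inequality give the claim.
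\end{proof}

Changes of base point are rare enough to be absorbed. Suppose that positive numbers $c_k$, $n_0<k\le n$, satisfy $c_k\le Cc_i$ whenever $i\le k\le2i$. Then
\begin{equation}\label{eq:blocksum}
\sum\chi_kc_k\le C\Bigl(c_{n_0+1}+\sum\gamma_kc_k\Bigr).
\end{equation}
Indeed, the first element of $\IL$ in the window is at most $2n_0$. Every further element $\ell_{j+1}$ ends a block contained in the window, and $c_{\ell_{j+1}}\le C\sum_{\ell_j<k\le\ell_{j+1}}\gamma_kc_k$ by \eqref{eq:blocks}.

\begin{prop}\label{prop:normal}
The average $\bar\theta_n=\sum w_k\theta_k$ satisfies $\sqrt m\,\bar\theta_n=G_n+o_P(1)$ on $\IA$.
\end{prop}

\begin{proof}
Let $a_k=w_k/\gamma_k$. Solving \eqref{eq:psi} for $\theta_{k-1}$ gives, on $\IU_n$,
$$\bar\theta_n-m^{-1/2}G_n=\sum a_k(\psi_k-\psi_{k-1})+\sum w_k(\theta_k-\theta_{k-1})-\sum a_kr_k.$$
We show that each sum has $L^1$-norm $o(m^{-1/2})$ on $\IU_n$. The first one equals
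$$a_n\psi_n-a_{n_0+1}\psi_{n_0}-\sum_{k=n_0+1}^{n-1}(a_{k+1}-a_k)\psi_k.$$
Since $|a_{k+1}-a_k|\le Ca_k/k$, Lemma~\ref{le:L2} bounds its norm by
$$C\max_kw_k\gamma_k^{-1/2}+C\sum w_kk^{-1/2}(k\gamma_k)^{-1/2}.$$
This is $o(m^{-1/2})$ by Lemma~\ref{le:weights}(ii) and (iii). The second sum is handled in the same way, with $w_k\le a_k$ in place of $a_k$. By Lemma~\ref{le:step} and \eqref{eq:blocksum}, the norm of the third sum is at most $C(a_{n_0+1}\eps_{n_0+1}+\sum w_k\eps_k)$. As $a_k\eps_k\le w_k\gamma_k^{-1/2}$ and $\eps_k=o(k^{-1/2})$, the same two parts of Lemma~\ref{le:weights} apply.
\end{proof}

Together with Theorem~\ref{thm:lin}, this shows that the average of the normal displacements obeys the central limit theorem in the entire range (A.2). The phase transition thus comes only from the curvature term in Lemma~\ref{le:gap}, which is controlled by the next result.

\begin{prop}\label{prop:tang}
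Let $\mu_n=\sum w_kX_k^*$, $\bar S=\sum w_kS_k$ and $q\in[1,2]$. Then, on $\IA$,
\begin{align*}
\sum w_k\bigl|(\mu_n-X_k^*)-(S_k-\bar S)\bigr|^q&=o_P\Bigl(\sum w_kh_k^q\Bigr),\\
\sum w_k|\mu_n-X_k^*|^q&=\cO_P\Bigl(\sum w_kh_k^q\Bigr).
\end{align*}
\end{prop}

\begin{proof}
Put $R_n=\sum|r_k'|/h_k$. Summing \eqref{eq:z} from $k+1$ to $n$ and using that $h_k$ is non-increasing, we get on $\IU_n$
\begin{equation}\label{eq:tang}
|z_n-X_k^*-S_k|\le2\Delta_k+h_kR_n.
\end{equation}
By Lemma~\ref{le:step}, \eqref{eq:blocksum} and the Cauchy-Schwarz inequality,
\begin{align*}
\E[\1_{\IU_n}R_n]&\le C\Bigl(\frac{\eps_{n_0+1}}{h_{n_0+1}}+\sum\frac{\eps_k}{\sqrt{k\wedge m}}\Bigr)\\
&\le C\Bigl(\max_k\frac{\sqrt{\gamma_k}}{h_k}+\sum_{i>n_0}\frac{\eps_i}{\sqrt i}+\Bigl(\sum_{i>n_0}\eps_i^2\Bigr)^{1/2}\Bigr).
\end{align*}
This tends to zero by Lemma~\ref{le:weights}(ii) and because both series converge. Also $\E[\1_{\IU_n}\Delta_k^q]\le C\gamma_k^{q/2}=o(h_k^q)$, uniformly over the window. Hence \eqref{eq:tang} yields
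$$\sum w_k|z_n-X_k^*-S_k|^q=o_P\Bigl(\sum w_kh_k^q\Bigr)\qquad\text{on }\IA.$$
Subtracting the weighted mean from a sequence at most doubles its weighted $\ell^q$-norm. This proves the first claim, and the second follows from the first and \eqref{eq:S}.
\end{proof}

\section{The proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:long}}\label{s:mainproof}
It suffices to argue on an event $\IA$ as in Section~\ref{s:L2}. In steps 1 and 2 we assume that $n_0(n)\to\infty$. Then Lemma~\ref{le:gap} applies pathwise on $\IA$, with $x_k=X_k$ and $p=X_\infty$.

1) \emph{The Gaussian regime.} Proposition~\ref{prop:tang} with $q=1+\beta$ and Lemma~\ref{le:weights}(vi) give $J=o_P(m^{-1/2})$. By Lemma~\ref{le:gap}, Proposition~\ref{prop:normal} and tightness of $(G_n)$,
$$\sqrt m\,\theta(\bar X_n)=\Pi G_n+o_P(1).$$
As $\Pi G=G$, statement (1) follows from Theorem~\ref{thm:lin} and Lemma~\ref{le:stable}(ii).

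2) \emph{The other two regimes.} Here $\beta=1$ and \eqref{eq:int} holds. Proposition~\ref{prop:tang} with $q=2$ and Lemma~\ref{le:weights}(v) give $J=\cO_P(h_n^2)$. By the Cauchy-Schwarz inequality they also give
$$\frac12\sum w_k\sff(X_k^*-\mu_n,X_k^*-\mu_n)=h_n^2Q_n+o_P(h_n^2),$$
where
$$Q_n=\frac12\int_0^1\varphi_n\,\sff(Z_n,Z_n)\,\dd t-\frac12\sff\Bigl(\int_0^1\varphi_nZ_n\,\dd t,\int_0^1\varphi_nZ_n\,\dd t\Bigr).$$
Hence Lemma~\ref{le:gap} and Proposition~\ref{prop:normal} yield
$$\theta(\bar X_n)=m^{-1/2}\,\Pi G_n+m\gamma_n^2\,Q_n+o_P\bigl(m^{-1/2}+m\gamma_n^2\bigr).$$
The variable $Q_n$ is a continuous function of $\sff$ and of the $L^2$-elements $\sqrt{\varphi_n}$ and $\sqrt{\varphi_n}Z_n$. By Theorem~\ref{thm:lin} and Lemma~\ref{le:stable}(ii), $(\Pi G_n,Q_n)\stab(G,Q)$ on $\IA$. This proves (2) and (3).

3) \emph{Arbitrary burn-in.} Let $\bar X_n'$ be the average with burn-in $n_0(n)\vee\lfloor\log n\rfloor$. Its window length is asymptotically equivalent to $m_n$, so steps 1 and 2 apply to it with the same limits. The two averages differ only if $n_0(n)<\log n$. In that case the omitted iterates have total weight $\cO((n^{-1}\log n)^{1+\rho})=o(n^{-1/2})$. As $(X_k)$ is bounded on $\IA$,
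\begin{equation}\label{eq:burn}
\bar X_n-\bar X_n'=o(m^{-1/2}).
\end{equation}
Both averages converge to $X_\infty\in V$. Lemma~\ref{le:geo}(iii) with $x=\bar X_n$ and $p=(\bar X_n')^*$ gives
$$\theta(\bar X_n)=\theta(\bar X_n')+\cO\bigl(|\bar X_n-\bar X_n'|+|\theta(\bar X_n')|^{1+\alpha}\bigr).$$
In each regime the scale $s_n$ tends to zero and is at least $cm^{-1/2}$. So the error is $o_P(s_n)$, and (1)--(3) hold for $\bar X_n$.

4) \emph{Objective values.} On $\IA$ we have $F(\bar X_n^*)=F(X_\infty)$ for large $n$, and $H_{\bar X_n^*}\to H$. Thus (4) follows from Lemma~\ref{le:geo}(v).

The corollary is the case $\lambda=1$, in which $\varphi(t)=(\rho+1)t^\rho$ and $\int_0^1\varphi^2=(\rho+1)^2/(2\rho+1)$.\qed

\subsection{Proof of Proposition~\ref{prop:nondeg}}
We condition on $\cF$. Choose $v\in\mathrm{range}\,\Gamma$ and $e\in\R^d$ with $\langle e,\sff(v,v)\rangle\ne0$. The path $t\mapsto(t-\frac12)^+v$ belongs to the Cameron-Martin space of $B$. Hence $B_t=B_t'+\xi\,(t-\frac12)^+v$ with a non-degenerate Gaussian variable $\xi$ that is independent of $B'$.

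Given $B'$, the variable $G$ is affine in $\xi$, and $\langle e,Q\rangle$ is a quadratic polynomial in $\xi$. Its leading coefficient is
$$\frac12\langle e,\sff(v,v)\rangle\int_0^1\varphi\,\Bigl(y-\int_0^1\varphi y\Bigr)^2\dd t,\qquad y(t)=\int_{t\vee1/2}^1\tau(s)^{-\gamma}\,\dd s.$$
This coefficient is non-zero and does not depend on $B'$. So $\langle e,Q\rangle$ and $\langle e,G+\kappa Q\rangle$ have no atoms, and their absolute values have infinite exponential moments of large order. In particular, they are not Gaussian.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{s:lower}
Replacing $(F,D_n,C_\gamma)$ by $(sF,sD_n,C_\gamma/s)$ does not change the iterates. We may therefore take $C_\gamma=1$. Put $\delta_n=n^{-1/2}\vee\gamma_n^{2/3}\le1$. We use two standard inequalities; see \cite[Section~9.1]{OD14}. By Bonami's lemma, a polynomial $\Xi$ of degree $q$ in independent symmetric signs satisfies $\|\Xi\|_4\le3^{q/2}\|\Xi\|_2$. By the Paley-Zygmund inequality, every $\Xi\ne0$ in $L^4$ satisfies
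\begin{equation}\label{eq:PZ}
\P\bigl(|\Xi|\ge\tfrac12\|\Xi\|_2\bigr)\ge\tfrac9{16}\,\|\Xi\|_2^4/\|\Xi\|_4^4.
\end{equation}

1) \emph{The example.} Identify $\R^3$ with $\mathbb C\times\R$ and let $M=\{(u,0):|u|=1\}$. Let $F$ be a smooth function with $F(u,y)=-\frac12((|u|-1)^2+y^2)$ for $|u|\ge\frac12$. Write $X_k=(U_k,Y_k)$ and $E_k=U_k/|U_k|$. With independent symmetric signs $\eta_k,\xi_k$ set $X_0=(1,0)$ and $D_k=(\mathrm i\eta_kE_{k-1},\xi_k)$. Then
\begin{equation}\label{eq:circle}
X_k=(1-\gamma_k)X_{k-1}+\gamma_k\bigl((1+\mathrm i\eta_k)E_{k-1},\,\xi_k\bigr).
\end{equation}
In particular, $U_k=E_{k-1}(\varrho_k+\mathrm i\gamma_k\eta_k)$ with $\varrho_k=(1-\gamma_k)|U_{k-1}|+\gamma_k$. By induction, $|U_k|$ and $\varrho_k$ are deterministic and lie in $[1,\sqrt2]$. With $t_k=\gamma_k/\varrho_k\in[\gamma_k/\sqrt2,\gamma_k]$ we obtain
$$E_k=c_k\prod_{j=1}^k(1+\mathrm it_j\eta_j),\qquad c_k=\prod_{j=1}^k(1+t_j^2)^{-1/2}.$$
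Since $T=\sum_jt_j^2<\infty$, the numbers $c_k$ decrease to some $c_\infty>0$.

The bounded martingale $E_k/c_k$ converges. We have $|U_k|\to1$, because $|U_k|-1\le(1-\gamma_k)(|U_{k-1}|-1)+\gamma_k^2$. Finally, $Y_k\to0$ almost surely by the Robbins-Siegmund theorem \cite{RS71}. Thus $\P(\Mconv)=1$ and (A.4) holds.

2) \emph{Reduction.} By \eqref{eq:circle} and $\gamma_1=1$, there are reals $a_0,\dots,a_{n-1}$ such that $\sum_{k=1}^nw_kX_k=(\hat U,\hat Y)$ with
$$\hat U=\sum_{k<n}a_k(1+\mathrm i\eta_{k+1})E_k,\qquad\hat Y=\sum_{k<n}a_k\xi_{k+1}.$$
The distance of this point to $M$ is at least $||\hat U|-1|\vee|\hat Y|$. Let $\sigma^2=\sum a_k^2$, and let $\eps\in(0,1)$ be a small constant. All constants below are independent of $\eps$, $n$ and the coefficients.

If $\sigma\ge\eps\delta_n$, then $\P(|\hat Y|\ge\eps\delta_n/2)\ge\frac1{16}$ by \eqref{eq:PZ}, and we are done. So assume $\sigma<\eps\delta_n$, and put
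$$\Lambda=\sum_{k<n}a_kE_k,\qquad\Xi=|\Lambda|^2-1.$$
Then $\E|\hat U-\Lambda|^2=\sigma^2$. We will show that, for small $\eps$,
\begin{equation}\label{eq:claim}
\|\Xi\|_4\le C\|\Xi\|_2\qquad\text{and}\qquad\|\Xi\|_2\ge c\,\delta_n.
\end{equation}
Since $||\Lambda|-1|\ge(|\Xi|\wedge1)/3$, it then follows from \eqref{eq:PZ} that $\P(||\Lambda|-1|\ge2c_1\delta_n)\ge c_1$ for some $c_1>0$. By Chebyshev's inequality,
$$\P\bigl(||\hat U|-1|\ge c_1\delta_n\bigr)\ge c_1-\eps^2/c_1^2,$$
and a sufficiently small $\eps$ proves the theorem.

3) \emph{Walsh expansion.} For $0\le j\le n$ let
$$a_j^-=\sum_{0\le k<j}a_k/c_k,\qquad a_j^+=\sum_{j\le k<n}a_kc_k.$$
For $I\subset\{1,\dots,n-1\}$ write $t_I=\prod_{j\in I}t_j$ and $\eta_I=\prod_{j\in I}\eta_j$. For $k<l$ we have $E_l\overline{E_k}=(c_l/c_k)\prod_{k<j\le l}(1+\mathrm it_j\eta_j)$. Hence $\Xi=\E\Xi+\Xi_2+\Xi_4+\cdots$ with
$$\Xi_q=2(-1)^{q/2}\sum_{|I|=q}a^-_{\min I}\,a^+_{\max I}\,t_I\eta_I.$$
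By orthonormality of the $\eta_I$,
\begin{equation}\label{eq:Xi2}
\|\Xi_2\|_2^2=4\sum_{1\le i<j<n}(t_it_ja_i^-a_j^+)^2,\qquad\|\Xi_q\|_2^2\le\frac{T^{q-2}}{(q-2)!}\,\|\Xi_2\|_2^2.
\end{equation}
Bonami's lemma now gives $\|\Xi\|_4\le|\E\Xi|+C\|\Xi_2\|_2\le C\|\Xi\|_2$. This is the first part of \eqref{eq:claim}.

4) \emph{The lower bound on $\|\Xi\|_2$.} With $\max\emptyset=0$ we have $\Lambda=\sum_I\mathrm i^{|I|}a^+_{\max I}t_I\eta_I$, so that $\E|\Lambda|^2\le c_\infty^{-2}\max_j|a_j^+|^2$. Let $\vartheta=c_\infty/2$. If $\max_j|a_j^+|<\vartheta$, then $\|\Xi\|_2\ge|\E\Xi|\ge\frac34$ and \eqref{eq:claim} holds.

Otherwise we may assume, after changing all signs, that $a^+_{j_1}\ge\vartheta$ for some $j_1$. Let $j_2$ be the first index after $j_1$ with $a^+_{j_2}\le\vartheta/2$; it exists because $a_n^+=0$. The increments of $a^+$ are at most $\sigma<\eps$ in modulus, so $a^+_{j_2}\ge\vartheta/4$ for small $\eps$. Summation by parts and monotonicity of $(c_k)$ give
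\begin{align*}
a^-_{j_2}-a^-_{j_1}&=\sum_{k=j_1}^{j_2-1}\frac{a_k^+-a_{k+1}^+}{c_k^2}\\
&=\frac{a^+_{j_1}-a^+_{j_2}}{c_{j_1}^2}+\sum_{k=j_1+1}^{j_2-1}(a_k^+-a^+_{j_2})\bigl(c_k^{-2}-c_{k-1}^{-2}\bigr)\ge\frac\vartheta2.
\end{align*}
So there is $j_0\in\{j_1,j_2\}$ with $|a^-_{j_0}|\wedge|a^+_{j_0}|\ge\vartheta/4$, and $j_0\ge1$ because $a_0^-=0$.

Let $l=\lfloor(\vartheta c_\infty/(8\sigma))^2\rfloor$. For small $\eps$ we have $l\ge c\sigma^{-2}$. By the Cauchy-Schwarz inequality, $|a_j^\pm-a_{j_0}^\pm|\le\sqrt l\,\sigma/c_\infty\le\vartheta/8$ for $j_0\le j\le(j_0+l)\wedge n$. Hence $|a_j^\pm|\ge\vartheta/8$ for these $j$. As $a_n^+=0$, this forces $j_0+l<n$, and so $\sigma\ge cn^{-1/2}$. For small $\eps$ this is compatible with $\sigma<\eps\delta_n$ only if $\delta_n=\gamma_n^{2/3}$. Keeping only the pairs $j_0\le i<j\le j_0+l$ in \eqref{eq:Xi2}, we conclude that
$$\|\Xi\|_2\ge\|\Xi_2\|_2\ge c\,l\gamma_n^2\ge c\,\gamma_n^2\sigma^{-2}\ge c\,\gamma_n^{2/3}=c\,\delta_n.$$
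This completes the proof of \eqref{eq:claim}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
As before, $C_\gamma$ can be chosen freely. In cases 1 and 3 we take $C_\gamma=\frac13$ and independent symmetric signs $\xi_k$. Throughout, $\rho=0$ and $m\sim n$.

1) \emph{The case $\gamma\le\frac1{1+\alpha}$.} The obstruction is the usual bias of a nonlinear drift at an isolated minimiser. Let $d=1$, $M=\{0\}$, $X_0=0$, $D_k=\xi_k$ and
$$f(x)=-x+R(x),\qquad R(x)=\tfrac12|x|\,(|x|^\alpha\wedge1).$$
This problem has regularity $(\alpha,1)$, and $-f(x)/x\in[\frac12,\frac32]$ for $x\neq0$. Hence
\begin{gather*}
(1-3\gamma_k)X_{k-1}^2+\gamma_k^2\le\E[X_k^2|\cF_{k-1}]\le(1-\tfrac12\gamma_k)X_{k-1}^2+\gamma_k^2,\\
\E X_k^4\le(1-\tfrac12\gamma_k)\E X_{k-1}^4+6\gamma_k^2\,\E X_{k-1}^2+\gamma_k^4.
\end{gather*}
Thus $X_k\to0$ almost surely by \cite{RS71}. Induction and \eqref{eq:chung} give $\gamma_k/3\le\E X_k^2\le C\gamma_k$ and $\E X_k^4\le C\gamma_k^2$. With \eqref{eq:PZ} and $\eps_k=\gamma_k^{(1+\alpha)/2}$ it follows that
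$$c\,\eps_k\le\E R(X_k)\le\|R(X_k)\|_2\le C\eps_k.$$
Now average the identity $X_k=\xi_{k+1}+R(X_k)-(X_{k+1}-X_k)/\gamma_{k+1}$ over the window. By summation by parts, the last term contributes $\cO(n^{-1}\gamma_n^{-1/2})=o(n^{-1/2})$ in $L^2$. Since $\sqrt n\,\eps_n$ has a limit in $(0,\infty]$, the sequence $\bar X_n/\eps_n$ is bounded in $L^2$, and its expectations have a positive lower limit. If \eqref{eq:CLT} held, this sequence would converge in law to a centred variable. This contradicts uniform integrability.

2) \emph{The case $\beta=1$ and $\gamma\le\frac34$.} The example of Section~\ref{s:lower} has regularity $(1,1)$ and $\P(\IK)=1$. So \eqref{eq:CLT} fails by Corollary~\ref{cor:long} and Proposition~\ref{prop:nondeg}.

3) \emph{The case $\beta<1$ and $\frac1{1+\alpha}<\gamma\le\frac{2+\beta}{2+2\beta}$.} Let $\nu_j=2^{j^2}$ and
$$g(x)=\delta\sum_{j\ge1}\nu_j^{-1-\beta}e^{\mathrm i\nu_jx},\qquad x\in\R.$$
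The derivative of this lacunary series is $\beta$-H\"older continuous. Choose $\delta>0$ so small that $|g'|\le1$ and the H\"older constant of $g'$ is at most $\frac14$. Let $M\subset\R\times\mathbb C$ be the graph of $g$, and $F(x,y)=-\frac12|y-g(x)|^2$. With $u=y-g(x)$ and the real inner product on $\mathbb C$ we have $f(x,y)=(\langle g'(x),u\rangle,-u)$. Expanding $u$ at a point of $M$ shows that $(F,M)$ is an approximation problem of regularity $(\beta,\beta)$, and hence of regularity $(\alpha,\beta)$.

Write $X_k=(x_k,y_k)$, start on $M$, and take $D_k=\xi_k\,(1,g'(x_{k-1}))$. Put $u_k=y_k-g(x_k)$ and $g'=g'(x_{k-1})$. Then $x_k-x_{k-1}=\gamma_k(\langle g',u_{k-1}\rangle+\xi_k)$ and
$$\bigl|u_k-u_{k-1}+\gamma_k\bigl(u_{k-1}+g'\langle g',u_{k-1}\rangle\bigr)\bigr|\le\tfrac14|x_k-x_{k-1}|^{1+\beta}.$$
By induction, $|u_k|\le(1-\gamma_k)|u_{k-1}|+\gamma_k^{1+\beta}\le1$. As $\gamma(1+\beta)>1$, we get $u_k\to0$ and $\sum_k\gamma_k|u_{k-1}|<\infty$. So $(x_k)$ converges almost surely, $\P(\Mconv)=1$, and (A.4) holds. The range of $\Gamma$ is the tangent line. Thus $G=0$, and the first coordinate of $B$ is a standard Brownian motion.

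Suppose that \eqref{eq:CLT} holds, that is, $d(\bar X_n,M)=o_P(n^{-1/2})$. By \eqref{eq:burn} we may assume $n_0(n)\to\infty$. Fix an event $\IA$ of positive probability, and write $X_k^*=(s_k,g(s_k))$ and $\bar s=\sum w_ks_k$. By Proposition~\ref{prop:normal} and Theorem~\ref{thm:lin}, $\bar X_n-\mu_n=\bar\theta_n=o_P(n^{-1/2})$ on $\IA$. Since $g$ is $1$-Lipschitz,
\begin{equation}\label{eq:contra}
\Bigl|\sum w_kg(s_k)-g(\bar s)\Bigr|\le2\,d(\mu_n,M)=o_P(n^{-1/2})\qquad\text{on }\IA.
\end{equation}
Condition \eqref{eq:int} holds because $\rho=0$. By Proposition~\ref{prop:tang} and Theorem~\ref{thm:lin}, the functions $t\mapsto(\bar s-s_{k_n(t)})/h_n$ converge stably on $\IA$, in $L^2(0,1)$, to the first coordinate $\zeta$ of $Z-\bar Z$.

Choose $n=n_j$ with $\nu_jh_{n_j}\to1$, and consider the contributions of the individual frequencies to the left side of \eqref{eq:contra}. By Taylor's formula, the frequencies $\nu_l$ with $l<j$ contribute at most
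$$\sum_{l<j}\nu_l^{1-\beta}\,\delta\sum w_k(s_k-\bar s)^2=o_P(\nu_j^{-1-\beta}).$$
Those with $l>j$ contribute at most $2\delta\sum_{l>j}\nu_l^{-1-\beta}=o(\nu_j^{-1-\beta})$. The contribution of $\nu_j$ has modulus at least
$$\delta\,\nu_j^{-1-\beta}\sum w_k\bigl(1-\cos(\nu_j(s_k-\bar s))\bigr).$$
The last sum converges stably on $\IA$ to $\int_0^1(1-\cos\zeta(t))\,\dd t$. This is almost surely positive, since $\zeta$ is continuous and not constant. Finally, $\nu_j^{-1-\beta}\sim h_{n_j}^{1+\beta}\ge c\,n_j^{-1/2}$ by the upper bound on $\gamma$. This contradicts \eqref{eq:contra}.\qed

\section{Appendix: stable convergence}\label{s:app}

Let $Y_n$ be random variables with values in a Polish space, let $Y$ be such a variable on an extension of the probability space, and let $A\in\cF$. We write $Y_n\stab Y$ on $A$ if
$$\E[\1_{A'}\phi(Y_n)]\to\E[\1_{A'}\phi(Y)]$$
for all $A'\in\cF$ with $A'\subset A$ and all bounded continuous $\phi$. Equivalently, $Y_n$ converges in law to $Y$ under $\P(\,\cdot\,|A')$ for each such $A'$ of positive probability.

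\begin{lemma}\label{le:stable}
\begin{enumerate}
\item[(i)] If $Y_n\stab Y$ on each of countably many events, then the same holds on their union.
\item[(ii)] If $Y_n\stab Y$ on $A$, and $Y_n'$ converges in probability on $A$ to an $\cF$-measurable variable $Y'$, then $\Phi(Y_n,Y_n')\stab\Phi(Y,Y')$ on $A$ for every continuous map $\Phi$.
\item[(iii)] Suppose that $Y_n^l\stab Y^l$ on $A$ for each $l$, that $Y^l\to Y$ in probability on $A$, and that $\lim_l\limsup_n\P(A\cap\{d(Y_n,Y_n^l)>\eps\})=0$ for all $\eps>0$. Then $Y_n\stab Y$ on $A$.
\end{enumerate}
\end{lemma}

Part (i) follows by making the events disjoint and using dominated convergence; see also \cite[Lemma~8.3]{DK23}. Part (ii) is \cite[Theorem~3.7]{HL15} under $\P(\,\cdot\,|A)$, and part (iii) is \cite[Theorem~3.2]{Bil99} under $\P(\,\cdot\,|A')$. The following localised form of the martingale central limit theorem \cite[Corollary~3.1]{HH80} is \cite[Theorem~8.6]{DK23}.

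\begin{theorem}\label{thm:MCLT}
For each $n$ let $(\zeta_k^{(n)})_{k\le n}$ be square integrable $\R^{d'}$-valued martingale differences for the filtration $(\cF_k)$, and let $A\in\bigvee_k\cF_k$. Suppose that, in probability on $A$ and for every $\eps>0$,
$$\sum_{k\le n}\E\bigl[|\zeta_k^{(n)}|^2\1\{|\zeta_k^{(n)}|>\eps\}\big|\cF_{k-1}\bigr]\to0\qquad\text{and}\qquad\sum_{k\le n}\cov(\zeta_k^{(n)}|\cF_{k-1})\to\Sigma.$$
Then $\sum_{k\le n}\zeta_k^{(n)}$ converges stably on $A$ to a variable with conditional law $\cN(0,\Sigma)$ given $\cF$.
\end{theorem}

\end{document}
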